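# A short proof of the categorified Grothendieck–Riemann–Roch theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoyois, Safronov, Scherotzke and Sibilla proved that the $S^1$-equivariant categorified Chern character commutes with pushforward along rigid symmetric monoidal functors. We give a short proof of their theorem in its full form, which says that the canonical comparison map is invertible. We cut this map in two at the cyclicity equivalence of the trace. One half is invertible because the unit of an algebra acts as the identity. The other half is a base change map.

## 1. Introduction

### The theorem

Fix a presentably symmetric monoidal ∞-category $\mathcal V$. An *algebra* is a commutative $\mathcal V$-algebra in $\mathrm{Pr}^L$. In [HSSS], $\mathcal V$ is the ∞-category of modules over a connective $\mathbb E_\infty$-ring; stability will play no role here.

For an algebra $R$, let $\mathrm{Mod}_R$ be the symmetric monoidal $(\infty,2)$-category of $R$-modules in $\mathrm{Pr}^L$. We call its 1-morphisms *linear* functors, and a *linear right adjoint* is a right adjoint in $\mathrm{Mod}_R$. Let $\mathrm{Mod}_R^{\mathrm{dual}}$ be the ∞-category of dualizable modules and linear functors that have a linear right adjoint. We write $F^r$ for the right adjoint of $F$.

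For a map of algebras $h:R\to R'$, we write $h^*=R'\otimes_R-$ for extension of scalars, $h_*$ for restriction, and
$$h_X=h\otimes_RX:\ X\to h^*X$$
for the unit. Call $h$ *admissible* if it has an $R$-linear right adjoint. A map $f:D\to C$ is *rigid* if both $f$ and the multiplication $\mu:C\otimes_DC\to C$ are admissible.

The loop algebra $\mathcal LC=S^1\otimes C$ comes with maps $p_y:C\to\mathcal LC$ for $y\in S^1$. A dualizable $C$-module $M$ gives a local system $y\mapsto p_y^*M$ of $\mathcal LC$-modules on $S^1$. The trace of its monodromy is the *categorified Chern character* $\mathrm{Ch}(M)$. By [TV] and [HSS, Theorem 2.14], this construction is a functor
$$\mathrm{Ch}:\mathrm{Mod}_C^{\mathrm{dual}}\to(\mathcal LC)^{S^1},$$
natural in $C$. In particular, there is a canonical equivalence $\mathcal Lf\circ\mathrm{Ch}\simeq\mathrm{Ch}\circ f^*$.

**Theorem** ([HSSS, Theorem A and Theorem 4.3]). *Let $f:D\to C$ be rigid. Then $f^*\dashv f_*$ restricts to an adjunction between $\mathrm{Mod}_D^{\mathrm{dual}}$ and $\mathrm{Mod}_C^{\mathrm{dual}}$. The mate of $\mathcal Lf\circ\mathrm{Ch}\simeq\mathrm{Ch}\circ f^*$ is an equivalence*
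$$\mathrm{Ch}\circ f_*\ \xrightarrow{\ \sim\ }\ (\mathcal Lf)^r\circ\mathrm{Ch}$$
*of functors $\mathrm{Mod}_C^{\mathrm{dual}}\to(\mathcal LD)^{S^1}$.*

### Previous proofs

We know of two earlier approaches.

The original proof [HSSS, §4] takes about ten pages, after a preliminary study of ambidextrous adjunctions of $(\infty,2)$-categories. It uses explicit duality data for $f_*M$ to write the comparison map as a large pasting diagram. It simplifies this diagram using coherent dual pairs and swallowtail identities, reduces to $M=C$ by a colimit argument, and ends with a base change square.

Gaitsgory, Kazhdan, Rozenblyum and Varshavsky prove a closely related formula [GKRV, Theorem 3.8.5]; see [AGKRRV, Appendix C] for a semi-rigid variant. They define the class of a module through traces in a Morita category. They then use 3-categorical functoriality of traces to show that induction and restriction give adjoint functors on Hochschild homology. This method also applies to noncommutative monoidal categories, which we do not treat. To obtain the theorem above from it, one must also identify their class with the trace of monodromy and account for the circle action.

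### What is new

The new contribution is the proof. The map that a left adjoint induces on traces consists of a unit, a cyclicity equivalence and a counit. We observe that, for the comparison map, the first two of these are already defined over the intermediate algebra $\mathcal LD\otimes_DC$. This splits the map into two halves. One lemma (Lemma 2) reduces each half to an elementary statement in which no trace or dual appears.

The argument treats all $M$ at once and uses only the existence of a dual of $f_*M$. It needs no coherent duality data, no resolution of modules, and no Morita category or 3-category. It uses no result of [HSSS] or [GKRV]. Its inputs are standard facts about modules and adjunctions, and the definition of the trace functor.

Several ingredients are borrowed. The factorization of $\mathcal Lf$ through $\mathcal LD\otimes_DC$ appears in [HSSS], as does the square of algebras in Step 4. Lemma 3 is well known [Ga, Appendix D], [HSSS, §2], and we reprove it for completeness. The functor $e\varphi'e^r$ in Step 2 categorifies the averaging operator of Gaschütz, Ikeda and Higman for modules over a Frobenius algebra.

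## 2. Traces

We recall the two parts of the construction in [HSS, §2] that we need.

**(T1) Objects and morphisms.** For a dualizable $R$-module $X$, the trace is the functor
$$\mathrm{Tr}_R:\ \mathrm{End}_R(X)\simeq X\otimes_RX^\vee\xrightarrow{\ \mathrm{ev}\ }R .$$
It has the usual cyclicity equivalence $\mathrm{Tr}_R(vw)\simeq\mathrm{Tr}_R(wv)$.

Let $u:X\to Y$ be a morphism in $\mathrm{Mod}_R^{\mathrm{dual}}$, let $a$ and $b$ be linear endofunctors of $X$ and $Y$, and let $\alpha:ua\simeq bu$. The induced map on traces is
$$\mathrm{Tr}_R(a)\xrightarrow{\ \text{unit}\ }\mathrm{Tr}_R(u^rua)\ \simeq\ \mathrm{Tr}_R(uau^r)\xrightarrow{\ \mathrm{Tr}_R(\alpha^\flat)\ }\mathrm{Tr}_R(b),\tag{1}$$
where $\alpha^\flat$ is the composite $uau^r\simeq buu^r\to b$ of $\alpha$ and the counit. This is the diagram of [HSS, Lemma 2.4] written on one line.

**(T2) Extension of scalars.** For $h:R\to R'$, the functor $h^*$ is a symmetric monoidal 2-functor. It therefore preserves adjunctions, duality data and cyclicity equivalences, and it gives a commutative square
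$$\begin{array}{ccc}
\mathrm{End}_R(X)&\xrightarrow{\ h^*\ }&\mathrm{End}_{R'}(h^*X)\\
{\scriptstyle \mathrm{Tr}_R}\big\downarrow&&\big\downarrow{\scriptstyle \mathrm{Tr}_{R'}}\\
R&\xrightarrow{\ h\ }&R' .
\end{array}\tag{2}$$
These squares are compatible with composition in $h$. The equivalence $\mathcal Lf\circ\mathrm{Ch}\simeq\mathrm{Ch}\circ f^*$ is given on underlying objects by (2) for $h=\mathcal Lf$.

## 3. Three lemmas

Let $F$ be a functor with a right adjoint. Call a morphism $t:Fx\to z$ *universal* (for $F$) if its adjoint $x\to F^rz$ is invertible. Universal morphisms compose: if $t:Fx\to z$ and $t':F'z\to z'$ are universal, then $t'\circ F'(t)$ is universal for $F'F$.

A commutative square $GV\simeq WF$ with horizontal arrows $F,G$ is *right adjointable* if its Beck–Chevalley map $VF^r\to G^rW$ is invertible. This map is adjoint to $GVF^r\simeq WFF^r\to W$. So a right adjointable square carries a universal morphism $Fx\to z$ to a universal morphism $GVx\simeq WFx\to Wz$.

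**Lemma 1.** *Let $h:R\to R'$ be admissible.*

(a) *Every pushout of $h$ is admissible.*

(b) *Each $h_X$ has an $R$-linear right adjoint. For every $R$-linear functor $v:X\to Y$, the following square is right adjointable:*
$$\begin{array}{ccc}
X&\xrightarrow{\ h_X\ }&h^*X\\
{\scriptstyle v}\big\downarrow&&\big\downarrow{\scriptstyle h^*v}\\
Y&\xrightarrow{\ h_Y\ }&h^*Y .
\end{array}$$

*Proof.* For (a), given $R\to T$, apply the 2-functor $T\otimes_R-$ to the adjunction $h\dashv h^r$.

For (b), tensor this adjunction with $X$ and with $Y$. The resulting right adjoints, units and counits act on the first tensor factor, while $v$ acts on the second. So the Beck–Chevalley map is the interchange equivalence $v\circ(h^r\otimes_RX)\simeq(h^r\otimes_RY)\circ h^*v$. ∎

**Lemma 2.** *Let $h:R\to R'$ be admissible and let $X$ be a dualizable $R$-module. Let $a\in\mathrm{End}_R(X)$, let $b\in\mathrm{End}_{R'}(h^*X)$, and let $\theta:h^*a\to b$ be a morphism. Suppose that the map*
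$$\bar\theta:\ a\to h_X^r\,b\,h_X\qquad\text{adjoint to}\qquad h_Xa\simeq(h^*a)h_X\xrightarrow{\ \theta h_X\ }bh_X$$
*is invertible. Then the map*
$$[\theta]:\ h\,\mathrm{Tr}_R(a)\simeq\mathrm{Tr}_{R'}(h^*a)\xrightarrow{\ \mathrm{Tr}_{R'}(\theta)\ }\mathrm{Tr}_{R'}(b)$$
*is universal for $h$.*

*Proof.* Precomposition with $h_X$ is an equivalence $\mathrm{End}_{R'}(h^*X)\simeq\mathrm{Fun}_R(X,h^*X)$. It turns the top arrow of (2) into postcomposition with $h_X$, whose right adjoint is postcomposition with $h_X^r$. So the hypothesis says that $\theta$ is universal for the top arrow of (2).

It remains to see that (2) is right adjointable. Give $h^*X$ the duality data obtained from that of $X$. Then $\mathrm{End}_{R'}(h^*X)\simeq h^*(X\otimes_RX^\vee)$, and (2) becomes the square of Lemma 1(b) for $v=\mathrm{ev}:X\otimes_RX^\vee\to R$. ∎

The last lemma is the first assertion of the theorem.

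**Lemma 3.** *If $f:D\to C$ is rigid, then $f^*\dashv f_*$ restricts to an adjunction between $\mathrm{Mod}_D^{\mathrm{dual}}$ and $\mathrm{Mod}_C^{\mathrm{dual}}$.*

*Proof.* The $D$-module $C$ is self-dual, with evaluation $f^r\mu$ and coevaluation $\mu^rf$. Indeed, linearity of $\mu^r$ identifies one zigzag composite as
$$(f^r\otimes1)(\mu\otimes1)(1\otimes\mu^r)(1\otimes f)\ \simeq\ (f^r\otimes1)\,\mu^r\mu\,(1\otimes f)\ \simeq\ \big(\mu(f\otimes1)\big)^r\circ\mu(1\otimes f)\ \simeq\ \mathrm{id},$$
and the other is symmetric.

Recall that an object of a closed symmetric monoidal ∞-category is dualizable if and only if the internal Hom out of it commutes, via the canonical map, with tensoring by every object. Let $M$ be a dualizable $C$-module. Then
$$\mathrm{Fun}_D(M,-)\simeq\mathrm{Fun}_C(M,\mathrm{Fun}_D(C,-))$$
is a composite of two functors that commute with $-\otimes_DY$ for every $D$-module $Y$. Hence $f_*M$ is dualizable.

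The functor $f^*$ preserves dualizable objects because it is symmetric monoidal. Both $f^*$ and $f_*$ are 2-functors, so they preserve adjunctions. Finally, the unit $f_X$ and the counit $\epsilon_M=\mu_{C\otimes_DM}:C\otimes_DM\to M$ have linear right adjoints by Lemma 1(b). ∎

## 4. Proof of the theorem

The right adjoint of an $S^1$-equivariant functor is equivariant, and the adjunction passes to fixed points compatibly with the forgetful functors [HA, Corollary 4.7.4.18]. The forgetful functor $(\mathcal LD)^{S^1}\to\mathcal LD$ is conservative. So it suffices to fix a dualizable $C$-module $M$ and show that the morphism
$$t:\ \mathcal Lf\big(\mathrm{Ch}(f_*M)\big)\simeq\mathrm{Ch}(f^*f_*M)\xrightarrow{\ \mathrm{Ch}(\epsilon_M)\ }\mathrm{Ch}(M)$$
of $\mathcal LC$ is universal for $\mathcal Lf$.

### Step 1. Notation

Put $B=\mathcal LD$ and $E=\mathcal LC$. For $y\in S^1$, let
$$A_y=B\otimes_{D,p_y}C,\qquad N_y=B\otimes_{D,p_y}M\simeq A_y\otimes_CM,\qquad P_y=E\otimes_{C,p_y}M\simeq E\otimes_{A_y}N_y .$$
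The last tensor product uses the $B$-algebra map $q_y:A_y\to E$ given by $\mathcal Lf$ and $p_y$. We drop the subscript at the base point. Denote the monodromies of these three local systems by
$$g:A\to A,\qquad\varphi:N\to N,\qquad\psi:P\to P .$$
By definition, $\mathrm{Ch}(f_*M)=\mathrm{Tr}_B(\varphi)$ and $\mathrm{Ch}(M)=\mathrm{Tr}_E(\psi)$. The map $\mathcal Lf$ factors as
$$B\xrightarrow{\ i\ }A\xrightarrow{\ q\ }E .$$
The module $N$ is dualizable over $A$, being a base change of $M$. It is dualizable over $B$, being a base change of $f_*M$.

A prime will denote extension of scalars along $i$:
$$A'=A\otimes_BA,\qquad N'=A\otimes_BN,\qquad g'=1\otimes g,\qquad\varphi'=1\otimes\varphi .$$
Let $m:A'\to A$ be the multiplication and $e:N'\to N$ the action. The maps $i$ and $m$ are pushouts of $f$ and $\mu$, so they are admissible. Since $N\simeq m^*N'$ and $e=m_{N'}$, the functor $e$ has an $A'$-linear right adjoint $e^r$. We let $A$ act on $N'$ through the first factor, so that $e$, $e^r$ and $\varphi'$ are all $A$-linear.

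### Step 2. Cutting $t$ in two

The counit $\epsilon_M$ induces the canonical map of local systems
$$u_y:\ E\otimes_BN_y\to E\otimes_{A_y}N_y=P_y .$$
At the base point this is $u=q^*e$, and the monodromy of the source is $q^*\varphi'$. Going around the circle gives an equivalence
$$\alpha:\ u\circ q^*\varphi'\simeq\psi\circ u .$$
The morphism $\mathrm{Ch}(\epsilon_M)$ is the map (1) for $u$ and $\alpha$.

The first two arrows of (1) involve only $u=q^*e$ and $q^*\varphi'$. By (T2), they are obtained by applying $q$ to the corresponding arrows over $A$. Hence $t$ is the composite
$$q\,i\,\mathrm{Tr}_B(\varphi)\xrightarrow{\ q[\theta_1]\ }q\,\mathrm{Tr}_A(e^re\varphi')\ \simeq\ q\,\mathrm{Tr}_A(e\varphi'e^r)\xrightarrow{\ [\theta_2]\ }\mathrm{Tr}_E(\psi).$$
Here the middle arrow is $q$ applied to the cyclicity equivalence over $A$, the brackets are as in Lemma 2, and
$$\theta_1:\ i^*\varphi=\varphi'\xrightarrow{\ \text{unit}\ }e^re\varphi',\qquad\qquad\theta_2=\alpha^\flat:\ q^*(e\varphi'e^r)\to\psi .$$

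Since universal morphisms compose, it suffices to show that $[\theta_1]$ is universal for $i$ and $[\theta_2]$ is universal for $q$. By Lemma 2, it suffices to show that $\bar\theta_1$ is invertible, that $q$ is admissible, and that $\bar\theta_2$ is invertible. Invertibility can be checked on underlying natural transformations.

### Step 3. The first half

Under the equivalence $\varphi'i_N\simeq i_N\varphi$, the map $\bar\theta_1$ is the composite of units
$$\varphi\to i_N^r\,i_N\,\varphi\to i_N^r\,e^re\,i_N\,\varphi .$$
This is the unit of the composite adjunction $ei_N\dashv i_N^re^r$, applied to $\varphi$. But $ei_N\simeq\mathrm{id}_N$, because the unit of $A$ acts as the identity on $N$. So $\bar\theta_1$ is invertible.

### Step 4. The second half

We work with pairs consisting of an algebra and a module over it. Consider the family of maps of pairs
$$(A\otimes_BA_y,\ A\otimes_BN_y)\xrightarrow{\ q\otimes1\ }(E\otimes_BA_y,\ E\otimes_BN_y)\xrightarrow{\ ((\mathrm{id},q_y),\ u_y)\ }(E,P_y),\qquad y\in S^1,$$
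in which the first factor $A$ and the map $q$ are held constant. At the base point this composite is $(q,q_N)\circ(m,e)$. The monodromy of its source is $(g',\varphi')$, and that of its target is $(\mathrm{id},\psi)$. Going around the circle therefore gives a commutative square of pairs
$$\begin{array}{ccc}
(A',N')&\xrightarrow{\ (m,\,e)\ }&(A,N)\\
{\scriptstyle (mg',\ e\varphi')}\big\downarrow&&\big\downarrow{\scriptstyle (q,\ \psi q_N)}\\
(A,N)&\xrightarrow{\ (q,\,q_N)\ }&(E,P).
\end{array}\tag{3}$$
Its homotopy can be read off from the family. On modules it is $\alpha\,q_{N'}$. On algebras it is constant on the first factor of $A'$, and on the second factor it is the homotopy $\lambda:qg\simeq q$ given by $y\mapsto q_y$.

**The map $\bar\theta_2$ is the Beck–Chevalley map of the square of modules in (3).** By definition, $\theta_2$ is $\alpha$ followed by the counit of $q^*e\dashv q^*(e^r)$. Precompose with $q_N$ and use the 2-naturality of $X\mapsto q_X$. The result is
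$$q_N\,e\varphi'\,e^r\ \simeq\ \psi\,q_N\,e\,e^r\ \longrightarrow\ \psi\,q_N ,$$
which is the homotopy of (3) followed by the counit of $e\dashv e^r$. Both $\bar\theta_2$ and the Beck–Chevalley map are defined as the adjoint of this composite.

**The square of algebras in (3) is a pushout.** Let $T$ be a $B$-algebra. The space $\mathrm{Map}_B(A_y,T)$ is the fibre of $\mathrm{Map}(C,T)\to\mathrm{Map}(D,T)$ over $D\xrightarrow{p_y}B\to T$. Its limit over $y\in S^1$ is the fibre of $\mathrm{Map}(\mathcal LC,T)\to\mathrm{Map}(\mathcal LD,T)$ over the structure map, which is $\mathrm{Map}_B(E,T)$. So a $B$-algebra map $E\to T$ amounts to a $B$-algebra map $x:A\to T$ with a homotopy $xg\simeq x$, and $(q,\lambda)$ is the universal such pair.

On the other hand, $A'$ is the coproduct of two copies of $A$ in $B$-algebras. So a map to $T$ from the pushout of $mg'$ and $m$ consists of maps $x,x':A\to T$ and homotopies $x\simeq x'$ and $xg\simeq x'$. Contracting the first homotopy leaves the same data as before, and the square (3) corresponds to $(q,\lambda)$. This proves the claim.

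**Conclusion.** The map $q$ is a pushout of $m$, so it is admissible by Lemma 1(a).

View the square of modules in (3) as a square of $A'$-modules, with $A'$ acting on the lower left corner through $mg'$. Its right column is linear over the upper right copy of $A$. Both rows are extension of scalars along $m$. For the top row we saw this in Step 1. For the bottom row it follows from the pushout square, since
$$P\simeq E\otimes_AN\simeq(A\otimes_{A'}A)\otimes_AN\simeq A\otimes_{A'}N .$$
So this is the square of Lemma 1(b) for $h=m$ and $v=e\varphi'$. It is right adjointable, and therefore $\bar\theta_2$ is invertible. This proves the theorem. ∎

## References

[AGKRRV] D. Arinkin, D. Gaitsgory, D. Kazhdan, S. Raskin, N. Rozenblyum, Y. Varshavsky, *The stack of local systems with restricted variation and geometric Langlands theory with nilpotent singular support*, arXiv:2010.01906.

[Ga] D. Gaitsgory, *Sheaves of categories and the notion of 1-affineness*, Contemp. Math. 643 (2015), 127–225.

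[GKRV] D. Gaitsgory, D. Kazhdan, N. Rozenblyum, Y. Varshavsky, *A toy model for the Drinfeld–Lafforgue shtuka construction*, Indag. Math. 33 (2022); arXiv:1908.05420.

[HA] J. Lurie, *Higher Algebra*, September 2017.

[HSS] M. Hoyois, S. Scherotzke, N. Sibilla, *Higher traces, noncommutative motives, and the categorified Chern character*, Adv. Math. 309 (2017), 97–154; arXiv:1511.03589.

[HSSS] M. Hoyois, P. Safronov, S. Scherotzke, N. Sibilla, *The categorified Grothendieck–Riemann–Roch theorem*, Compos. Math. 157 (2021); arXiv:1804.00879.

[TV] B. Toën, G. Vezzosi, *Caractères de Chern, traces équivariantes et géométrie algébrique dérivée*, Selecta Math. 21 (2015), 449–554.
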